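\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\Ins}{\operatorname{Ins}}
\newcommand{\TSE}{\operatorname{TSE}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\R}{\mathbb R}

\title{Stable or accurate?\\ The price of reproducible model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selected model is usually trusted as a parametric description of the data only if it is stable, meaning that a replication of the experiment would select it again. Existing work measures or reduces the instability of particular criteria. We determine what any selection rule can achieve in Gaussian regression. For an arbitrary list of linear models, we construct a rule that is reproduced with probability at least $1-\rho$ for every regression function. It satisfies the classical oracle inequality with the model complexity $L$ replaced by $(L/\rho)^2$, and this order cannot be improved in general. Consequently, stability and asymptotic efficiency are compatible when there are $\exp(o(\sqrt r))$ models of dimension $r$, and this threshold is sharp. In order selection, one rule is consistent, efficient and stable. For all subset selection among $p$ orthonormal terms, we find the optimal risk for every profile of coefficients: the $j$th term costs $\log p+j/\rho^2$. Stability is then free in parametric scenarios, whereas it costs a power of $n$ even at a single, typical nonparametric function. Over Besov bodies, it forfeits exactly half of the gain in smoothness that nonlinear estimation has over linear estimation.
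\end{abstract}

\section{Introduction}

When one of the candidate models is true, a consistent criterion such as BIC finds it, and independent studies eventually report the same model. When none is true, AIC estimates the regression function efficiently, but the model it reports may change from one sample to the next. Liu and Yang \cite{LY} introduced a parametricness index to tell these situations apart. They argued that what matters in practice is whether some model stands out stably at the available sample size, true or not, and that consistency should be extended to mean finding such a model.

This raises a question that no diagnostic for a given criterion can answer. Is instability a defect of the criterion, or is it forced by the problem? Call a rule \emph{$\rho$-stable} if two independent data sets lead to different models with probability at most $\rho$, whatever the regression function. We establish the following.

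\begin{enumerate}
\item[(1)] Any selection rule on any countable list of models can be made $\rho$-stable.
\item[(2)] For a list of $N$ models, the price is to replace $\log N$ by $(\log N/\rho)^2$ in the oracle inequality. The approximation error and the model dimension keep the leading constant one. This price is optimal.
\item[(3)] Stability and efficiency can be shared when the number of models of dimension $r$ is $\exp(o(\sqrt r))$, and in general not when it is $\exp(c\sqrt r)$. In order selection, consistency can be added.
\item[(4)] In all subset selection with an orthonormal design, the best risk of a stable rule is given, up to absolute constants, by one formula for all profiles of coefficients. No other list of linear models does better.
\item[(5)] In that setting the conflict is pointwise. At a fixed function with polynomially decaying coefficients, any nearly optimal rule that treats the terms symmetrically is reproduced with probability tending to zero.
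\end{enumerate}

Thus the identification of ``stable'' with ``practically parametric'' has a firm basis in all subset selection. In order selection it reflects only the choice of criterion.

\subsection{Conflicting properties of model selection criteria}

The efficiency of AIC for lists of subexponential size goes back to Shibata \cite{Shibata}. Larger lists are handled by adding a complexity penalty \cite{BBM,BM}, which for subset selection costs a logarithmic factor \cite{DJ94,FG}. Yang \cite{Yang05} proved that consistency excludes minimax-rate optimality. In the pointwise sense, however, consistency and efficiency can be combined under conditions on the nonparametric truth \cite{Ing,LY,Yang07}. See also \cite{EGR} and the survey \cite{DTY}.

Stability has a separate literature. Breiman \cite{Breiman} documented the instability of subset selection. Later work provides diagnostics \cite{LY,NY}, resampling methods \cite{MB}, and procedures that return a set of models \cite{ASW,KM}. Xu, Caramanis and Mannor \cite{XCM} showed that algorithms which discard redundant predictors cannot be uniformly stable in the sense of learning theory. To our knowledge, the best risk of a rule that reports one reproducible regression model has not been determined, even for nested models or orthogonal designs.

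\subsection{Replicability in learning theory}

Our definition of stability is the replicability of Impagliazzo, Lei, Pitassi and Sorrell \cite{ILPS}, applied to the selected model. The closest earlier results come from that area. Bun et al.\ \cite{Bun} showed that replicable learning of a finite class under a bounded loss takes a sample size roughly quadratic in the logarithm of the size of the class. Hopkins et al.\ \cite{HIKLY} connected replicable mean estimation with isoperimetry and found a quadratic dependence on the dimension.

A quadratic price is therefore a known phenomenon, but those results do not settle the regression problem. Here only the model has to be reproduced, and its coefficients are refitted, so the dimension should not be squared. The loss is unbounded, the bounds must not involve the ambient dimension $n$, and efficiency requires the leading constant one. The rates in (4) and the pointwise result (5) appear to have no counterpart there.

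We borrow three ideas. The first is to sample from exponential weights \cite{MT} with shared randomness \cite{AS,KT}, as in \cite{Bun}. The second is to score an output by the distance to the data sets that produce it, as in differential privacy \cite{AD,TS}. The third is to obtain lower bounds from the surface area of a partition \cite{HIKLY,KORW}.

Section 2 gives the setup and Section 3 the main theorems. Section 4 describes a related diagnostic, and Section 5 concludes. The proofs are in the Appendix.

\section{Setup of the regression problem}

We observe
\[
Y=f+e,\qquad e\sim N(0,\sigma^2I_n),
\]
where $f\in\R^n$ is the vector of values of the regression function at the design points. The variance is known, and we rescale so that $\sigma=1$. The candidates form a finite or countable list $\Gamma$ of linear models, which may depend on $n$. Model $k$ has projection matrix $M_k$ of rank $r_k$ and is fitted by least squares. No model is assumed to be true.

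\subsection*{Notation and definitions}

Put
\[
\TSE(k)=\|f-M_kY\|^2,\quad B_k=\|(I-M_k)f\|^2,\quad R_k=B_k+r_k,\quad R^*=\inf_kR_k .
\]
Then $\TSE(k)=B_k+\|M_ke\|^2$ has mean $R_k$. \emph{Complexities} are numbers $L_k\ge0$ with $\sum_ke^{-L_k}\le1$.

A \emph{rule} is a measurable map $\hat k=\hat k(Y,U)$ into $\Gamma$, where the seed $U$ is random and independent of the data. With $Y'$ an independent copy of $Y$, define
\[
\Risk(\hat k,f)=E\,\TSE(\hat k),\qquad
\Ins(\hat k,f)=P\{\hat k(Y,U)\ne\hat k(Y',U)\}.
\]
The rule is \emph{$\rho$-stable} if $\Ins(\hat k,f)\le\rho$ for every $f\in\R^n$. Throughout, $0<\rho\le1$.

The seed is part of the protocol: it is drawn before any data are seen and is used in both studies. Some such device is necessary. If a rule without a seed selects one model with probability above $1/2$ at $f_1$ and another at $f_2$, then by continuity its instability is at least $1/2$ somewhere between them. Our lower bounds cover rules with or without a seed.

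Unless stated otherwise, $c$ and $C$ denote positive absolute constants. We write $\Phi$ for the standard normal distribution function.

\section{Main theorems}

\subsection{Stabilizing a selection rule}

Let $\kappa:\R^n\to\Gamma$ be any measurable selection rule, such as AIC, BIC or the support of the lasso. Define
\[
D_k(Y)=\inf\{\|y-Y\|:\kappa(y)=k\},
\]
with $\inf\emptyset=\infty$. This is how far the data must be moved for $\kappa$ to select $k$. Let the seed consist of independent standard exponential variables $E_k$. The \emph{stabilized version} of $\kappa$ is
\begin{equation}\label{stab}
\hat k=\arg\min_{k\in\Gamma}\Big\{\frac\rho6D_k(Y)+L_k+\log E_k\Big\}.
\end{equation}

\begin{theorem}\label{t1}
For every $\kappa$ and all complexities, the rule \eqref{stab} has the following properties.
\begin{enumerate}
\item[(i)] For every $f$ there is a model $k_f(U)$, not depending on the data, such that $P\{\hat k\ne k_f(U)\}\le\rho/2$. In particular, $\hat k$ is $\rho$-stable.
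\item[(ii)] For $x\ge0$,
$P\{D_{\hat k}(Y)\ge6(L_{\kappa(Y)}+x)/\rho\mid Y\}\le e^{-x}$.
\end{enumerate}
\end{theorem}

\textit{Remarks}: (1) Part (i) is a form of consistency that holds uniformly in $f$ and needs no true model. It implies that a classical level $1-\alpha$ confidence set for $M_kf$, computed as if $k=\hat k$ had been fixed in advance, has coverage at least $1-\alpha-\rho/2$.

(2) The proof uses only sub-Gaussian concentration of Lipschitz functions of $e$. In particular, an upper bound on $\sigma$ suffices for this theorem.

\subsection{The price of stability for a general list}

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(i)] Let $\Gamma$ contain $N\ge2$ models, and let $L_k=\log N$. Let $\kappa$ be AIC, which minimizes $\|Y-M_kY\|^2+2r_k$. Its stabilized version satisfies, for every $f$,
\[
\sqrt{\Risk(\hat k,f)}\le\sqrt{R^*}+C\,\frac{\log N}{\rho}.
\]
\item[(ii)] Let $\Gamma$ and the complexities be arbitrary, and let $0<\epsilon\le1/2$. Let $\kappa$ minimize
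\[
Q_k(Y)=\|Y-M_kY\|^2+2r_k+8\Big(\frac{1+L_k}{\epsilon\rho}\Big)^2 .
\]
Its stabilized version satisfies, for every $f$,
\[
\Risk(\hat k,f)\le\inf_k\Big\{(1+C\epsilon)R_k+C\Big(\frac{1+L_k}{\epsilon\rho}\Big)^2\Big\}.
\]
\end{enumerate}
\end{theorem}

For AIC itself, the same proof gives (i) with $C\sqrt{\log N}$ as the last term. The next theorem shows that the increase is unavoidable.

\begin{theorem}\label{t3}
Let $\rho\le1/16$, $N\ge2$, $d=\lfloor\log_2N\rfloor<n$ and $R\ge(4d/\rho)^2$. There is a list of at most $N$ one-dimensional models with the following property. For every $\rho$-stable rule, there is an $f$ with $R^*\le R+1$ and
\[
\Risk(\hat k,f)\ge R^*+\frac{d\sqrt R}{512\rho}.
\]
In particular, $\sqrt{\Risk(\hat k,f)}\ge\sqrt{R^*}+c(\log N)/\rho$.
\end{theorem}

\subsection{Combining consistency, efficiency and stability}

\textit{Conditions}:
\begin{enumerate}
\item[(S)] For all $n$ and $r$, the list $\Gamma_n$ has at most $e^{h(r)}$ models of rank $r$, where $h\ge0$ and $h(r)=o(\sqrt r)$.
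\item[(P)] The models are nested with $r_k=k$. For a fixed $k^*>1$, $B_{k^*}=0$ and $B_{k^*-1}/\log n\to\infty$.
\end{enumerate}

\begin{corollary}\label{c1}
\begin{enumerate}
\item[(i)] Assume \textup{(S)} and let $b_n\to\infty$, however slowly. There are $\rho_n$-stable rules $\hat k_n$, with $\rho_n\to0$, such that
\[
\Risk(\hat k_n,f)\le(1+o(1))R^*\quad\text{uniformly over all $f$ with }R^*\ge b_n .
\]
Under \textup{(P)}, the same rules satisfy $P(\hat k_n=k^*)\to1$.
\item[(ii)] For every $c_1>0$ there are lists with at most $e^{c_1\sqrt r}$ models of rank $r$, and with $\inf_fR^*\to\infty$, on which every sequence of $\frac1{16}$-stable rules has
\[
\liminf_{n}\ \sup_f\ \Risk(\hat k_n,f)/R^*>1 .
\]
\end{enumerate}
\end{corollary}

\textit{Remark}: Efficiency alone is attainable when $h(r)=o(r)$. Stability moves this threshold from $r$ to $\sqrt r$.

\subsection{All subset selection}

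Let $\phi_1,\dots,\phi_p$ be orthonormal vectors in $\R^n$, with $p\ge2$, and let $f=\sum_j\theta_j\phi_j$. Write $a_1\ge\dots\ge a_p$ for the ordered values of $|\theta_j|$. The best subset has risk $\sum_j\min(a_j^2,1)$. Its counterpart under stability turns out to be
\[
\Psi_\rho(\theta)=\sum_{j=1}^p\min\Big\{a_j^2,\ \log p+\frac j{\rho^2}\Big\}.
\]

Theorem \ref{t2} loses logarithmic factors here, so we use a special rule. It looks for a sparsely occupied range of the statistics $z_j=\langle Y,\phi_j\rangle$ and randomizes within that range. Let $K$ be a large absolute constant, and put
\[
\eta=\rho/20,\qquad T_m=2^mK(\log p+\rho^{-2})^{1/2},\quad m\ge0 .
\]
Let $g$ equal $1$ on $[1/2,3]$, vanish outside $(1/4,4)$, and interpolate linearly in between. The seed consists of $U_0$, uniform on $[1,2]$, and standard exponential variables $E_S$ indexed by the subsets $S$, all independent.

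\begin{enumerate}
\item[(a)] Compute $V_m=\{\sum_jg(|z_j|/T_m)^2\}^{1/2}$. Let $\hat T$ be the first $T_m$ for which $V_m\le U_0\eta T_m$.
\item[(b)] Put $\psi_j=\frac\pi2\min\{1,(|z_j|/\hat T-1)_+\}$. Let $\mu$ be the law of a subset that contains each $j$ independently with probability $\sin^2\psi_j$. Select $\hat S=\arg\min_SE_S/\mu(S)$.
\end{enumerate}

Let $\Theta(\theta)$ be the set of all $\sum_j\theta_j'\phi_j$ whose ordered absolute coefficients satisfy $a_j'\le a_j$ for every $j$. The maximum of $\Psi_\rho$ over this set is $\Psi_\rho(\theta)$.

\begin{theorem}\label{t4}
\begin{enumerate}
\item[(i)] The rule $\hat S$ is $\rho$-stable, and for every $\theta$,
\[
\Risk(\hat S,f)\le C\,\Psi_\rho(\theta)+1/p .
\]
If $\theta$ has $s$ nonzero coordinates, each at least $5T_0$ in absolute value, then $\hat S$ is the true model with probability at least $1-1/p$, and its risk is at most $s+1/p$.
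\item[(ii)] Let $\rho\le1/16$ and let $\theta$ be arbitrary. Consider any countable list of linear models in $\R^n$, and any rule whose instability is at most $\rho$ on $\Theta(\theta)$. Then
\[
\sup_{f'\in\Theta(\theta)}\Risk(\hat k,f')\ge c\min\{p,\Psi_\rho(\theta)\}.
\]
\end{enumerate}
\end{theorem}

Always selecting the full model is perfectly stable and has risk $p$. The bounds therefore match, up to constants and the term $1/p$.

The conflict between AIC and BIC largely disappears when $f$ is held fixed. The present conflict does not. Call a subset selection rule \emph{symmetric} if its risk and instability are unchanged by permutations and sign changes of $\theta$. AIC, BIC, the lasso and $\hat S$ are symmetric.

\begin{theorem}\label{t5}
Fix $\theta$, $0\le s<p$ and $0<\delta\le1$, and suppose that
\[
\sum_{s<j<p}(a_j-a_{j+1})^2\le\delta/1600 .
\]
If a symmetric rule has $\Ins(\hat k,f)\le1-\delta$ at this one $f$, then
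\[
\Risk(\hat k,f)\ge\frac{\delta^3}{512}\min\Big\{p-s,\ \sum_{j>s}a_j^2\Big\}.
\]
\end{theorem}

\textit{Remark}: The condition concerns the gaps between the coefficients, not their sizes. If the gaps beyond rank $s$ are small, a reproducible rule does no better in order than keeping all of these terms or dropping all of them. This holds even when many of them are overwhelmingly significant.

\subsection{Examples}

Let $\rho\le1/16$. In (2) and (3), $\rho$ is fixed and constants may depend on the fixed parameters.

(1) \textit{Sparse models}. By Theorem \ref{t4}, the minimax risk of $\rho$-stable selection over all $\theta$ with at most $s\ge1$ nonzero coordinates is of order
\[
\min\{p,\ s\log p+s^2/\rho^2\}.
\]
Without stability it is of order $s\log(ep/s)$.

(2) \textit{A fixed nonparametric function}. Let $p=n$ and $\theta_j=\sqrt n\,j^{-\alpha}$ with $\alpha>1/2$. The best subset has risk of order $n^{1/(2\alpha)}$, and thresholding attains this up to a logarithm. The sum in Theorem \ref{t5} is $O(ns^{-2\alpha-1})$, so the theorem applies with $s$ a large multiple of $n^{1/(2\alpha+1)}$. Hence any symmetric rule whose probability of being reproduced stays away from zero has risk at least of order
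\[
n^{2/(2\alpha+1)}.
\]
This is a strictly larger power of $n$, and $\hat S$ attains it. By contrast, order selection at the same $f$ can be both stable and efficient, by Corollary \ref{c1}.

(3) \textit{Besov bodies}. Arrange the terms in levels $l=0,\dots,\lfloor\log_2n\rfloor-1$, with $2^l$ terms in level $l$. Suppose that the coefficients in level $l$ have $\ell_q$ norm at most $\sqrt n\,2^{-l\gamma}$, where $0<q<2$ and $\gamma=\alpha+1/2-1/q>0$. The minimax value of $\Risk/n$ for $\rho$-stable selection, optimized over all lists of linear models, is of order
\begin{equation}\label{besov}
n^{-2\alpha'/(2\alpha'+1)},\qquad\alpha'=(\alpha+\gamma)/2 .
\end{equation}
The unrestricted minimax rate has $\alpha$ in place of $\alpha'$, and the linear minimax rate has $\gamma$ \cite{DJ98}. For $\alpha=q=1$, the case associated with bounded variation, the unrestricted, stable and linear rates are $n^{-2/3}$, $n^{-3/5}$ and $n^{-1/2}$.

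To verify \eqref{besov}, take $2^J\asymp n^{1/(2\alpha'+1)}$, $s=\lfloor2^{J/2}\rfloor$ and $A=\sqrt n\,2^{-J\gamma}\asymp s^{1/2+1/q}$. For the upper bound, keep all levels below $J$ and apply $\hat S$ to the others. Their ordered coefficients are $O(Aj^{-1/q})$, so $\Psi_\rho=O(s^2+A^2s^{1-2/q})=O(2^J)$. For the lower bound, apply Theorem \ref{t4}(ii) to level $J$, with $s$ coefficients equal to $As^{-1/q}\asymp\sqrt s$. This gives a risk of order at least $\min(2^J,s^2)\asymp2^J$.

\section{The margin as a model selection diagnostic}

A user may prefer to keep a familiar rule $\kappa$ and only ask whether its choice can be trusted. The distances $D_k$ give an index for this purpose, the \emph{margin}
\[
D(Y)=\inf_{k\ne\kappa(Y)}D_k(Y).
\]
It is a Euclidean version of the distance to instability of \cite{TS}. The index of \cite{LY} compares the selected model with its immediate sub-models. The margin compares it with all competitors, and it has a cutoff that is valid at every sample size.

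\begin{proposition}\label{p1}
For every $\Gamma$, $\kappa$, $f$ and $z>0$, there is a nonrandom model $k_0$ such that
\[
P\{D(Y)\ge z,\ \kappa(Y)\ne k_0\}\le2\Phi(-z).
\]
\end{proposition}

For instance, suppose that a model is declared to stand out only when $D(Y)\ge2.5$. Then, outside an event of probability $0.013$, the only model that can be so declared is $k_0$. This does not say that $k_0$ is true. By Theorem \ref{t1}(ii), stabilization also leaves the selected model unchanged with high probability when $\rho D(Y)$ is large compared with $1+L_{\kappa(Y)}$.

\section{Conclusions}

The cost of a reproducible model is governed by the richness of the list. For lists with $\exp(o(\sqrt r))$ models of dimension $r$, instability can be removed at no first-order cost, so the instability of AIC is not evidence that no stable description exists. For all subsets, stability is free when the coefficients are well separated from zero. When they decay polynomially, no symmetric method can be both nearly optimal and reproducible, however it is resampled or tuned.

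The results have limitations. The risk bounds assume Gaussian errors with known variance. For correlated designs, Theorem \ref{t2} applies, but we have not found the optimal rate for each design. The rules are explicit, but they may take exponential time for large lists and their constants are not tuned for practice. Finally, we require the whole model to be reproduced. The price of reproducing most of its terms is a separate question.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the following standard facts; see \cite{BLM} for the concentration and isoperimetric inequalities.

\textit{Fact.} If $F$ is $1$-Lipschitz, then $\operatorname{Var}F(e)\le1$ and $E\exp\{t(F(e)-EF(e))\}\le e^{t^2/2}$ for all real $t$. The $z$-neighborhood of a Borel set of standard Gaussian measure $\Phi(a)$ has measure at least $\Phi(a+z)$. The total variation distance between $N(f,I)$ and $N(f',I)$ is at most $\|f-f'\|/\sqrt{2\pi}$.

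The first lemma is known \cite{AS,KT}. We include its short proof.

\begin{lemma}\label{race}
For a probability vector $\mu$, let $K_\mu=\arg\min_kE_k/\mu_k$. Then $K_\mu$ has law $\mu$, and $P(K_\mu\ne K_\nu)\le2\TV(\mu,\nu)$.
\end{lemma}

\begin{proof}
If $\mu_k\nu_k>0$, conditioning on $E_k$ gives
\[
P(K_\mu=K_\nu=k)=\Big\{\sum_l\max\Big(\frac{\mu_l}{\mu_k},\frac{\nu_l}{\nu_k}\Big)\Big\}^{-1}
\ge\frac{\min(\mu_k,\nu_k)}{\sum_l\max(\mu_l,\nu_l)}.
\]
Taking $\nu=\mu$ gives the law. Summing over $k$ gives agreement with probability at least $(1-\TV)/(1+\TV)\ge1-2\TV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Discard the models that $\kappa$ never selects, and put $\beta=\rho/6$. Then $\hat k=K_{\mu}$, where $\mu_k\propto\exp\{-L_k-\beta D_k(Y)\}$. Define the nonrandom vector $\nu_k\propto\exp\{-L_k-\beta ED_k(Y)\}$, and let $k_f(U)=K_\nu$.

Let $X_k=D_k(Y)-ED_k(Y)$ and $q_k=\nu_ke^{-\beta X_k}$, so that $\mu=q/\|q\|_1$. Since $\|\mu-q\|_1=|1-\|q\|_1|\le\|q-\nu\|_1$, we have $\TV(\mu,\nu)\le\|q-\nu\|_1$. Each $D_k$ is $1$-Lipschitz, and $Ee^{-\beta X_k}\ge1$ by Jensen's inequality. Therefore
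\[
E(e^{-\beta X_k}-1)^2\le e^{2\beta^2}-1\le(3\beta/2)^2 .
\]
Thus $E\TV(\mu,\nu)\le3\beta/2$, and Lemma \ref{race} gives (i).

For (ii), the normalizing constant of $\mu$ is at least $e^{-L_{\kappa(Y)}}$. The models with $\beta D_k(Y)\ge L_{\kappa(Y)}+x$ have total unnormalized weight at most $e^{-L_{\kappa(Y)}-x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $v_k=(I-M_k)f/\sqrt{B_k}$, with $v_k=0$ if $B_k=0$. Define
\[
\xi=\sup_k\Big[\max\big\{|\langle v_k,e\rangle|,\ \big|\|M_ke\|-\sqrt{r_k}\big|\big\}-\sqrt{2L_k}\Big]_+ .
\]
Since $\sqrt{r_k}-1\le E\|M_ke\|\le\sqrt{r_k}$, the Fact and a union bound give $P(\xi>1+x)\le4e^{-x^2/2}$. Hence $E\xi^2\le C$. Also, for all $k$,
\begin{equation}\label{A1}
\sqrt{\TSE(k)}\le\sqrt{R_k}+\sqrt{2L_k}+\xi .
\end{equation}
Now let $y=f+u$ be any point with $\|y-Y\|\le t$, and put $\zeta_k=\sqrt{2L_k}+\xi+t$. Both $|\langle v_k,u\rangle|$ and $|\|M_ku\|-\sqrt{r_k}|$ are at most $\zeta_k$. Therefore, for all $k$ and all such $y$,
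\begin{equation}\label{A2}
\begin{split}
\big|\|y-M_ky\|^2+2r_k-\|u\|^2-R_k\big|
&=\big|2\sqrt{B_k}\langle v_k,u\rangle+r_k-\|M_ku\|^2\big|\\
&\le3\sqrt{R_k}\,\zeta_k+\zeta_k^2 .
\end{split}
\end{equation}
Put $\hat t=D_{\hat k}(Y)+1$. There is a $y$ within distance $\hat t$ of $Y$ with $\kappa(y)=\hat k$. With $w_k=(1+L_k)/\rho\ge1$, Theorem \ref{t1}(ii) gives
\begin{equation}\label{A3}
E\hat t^{\,2}\le C\,Ew_{\kappa(Y)}^2 .
\end{equation}

(i) Take $t=\hat t$. Here $\zeta_k=\zeta$ does not depend on $k$. Since $\hat k$ minimizes AIC at $y$, \eqref{A2} gives
\[
\big(\sqrt{R_{\hat k}}-\tfrac32\zeta\big)^2\le\big(\sqrt{R^*}+\tfrac32\zeta\big)^2+2\zeta^2 .
\]
Together with \eqref{A1}, this yields $\sqrt{\TSE(\hat k)}\le\sqrt{R^*}+6\zeta$. By \eqref{A3}, $(E\zeta^2)^{1/2}\le C(\log N)/\rho$. Minkowski's inequality finishes the proof.

(ii) The minimum of $Q_k$ is attained, since only finitely many $L_k$ lie below any bound. The last expression in \eqref{A2} is at most $\epsilon R_k+4\zeta_k^2/\epsilon$, and $\zeta_k^2\le w_k^2+2(\xi+t)^2$. Fix $k$. For $l=\kappa(y)$, the inequality $Q_l(y)\le Q_k(y)$ then implies
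\begin{equation}\label{A4}
(1-\epsilon)R_l+\frac{4w_l^2}{\epsilon^2}\le(1+\epsilon)R_k+\frac{12w_k^2}{\epsilon^2}+\frac{16(\xi+t)^2}{\epsilon}.
\end{equation}
First take $y=Y$ and $t=0$. This gives $Ew_{\kappa(Y)}^2\le C(\epsilon^2R_k+w_k^2)$. Next take $l=\hat k$ and $t=\hat t$. By \eqref{A3}, the right side of \eqref{A4} then has mean at most $(1+C\epsilon)R_k+Cw_k^2/\epsilon^2$. Finally, \eqref{A1} gives
\[
\TSE(l)\le(1+\epsilon)R_l+2w_l^2/\epsilon+4\xi^2/\epsilon .
\]
This is at most $(1+\epsilon)/(1-\epsilon)$ times the left side of \eqref{A4}, plus $4\xi^2/\epsilon$. Taking expectations proves (ii).
\end{proof}

The lower bounds in Theorems \ref{t3} and \ref{t4} rest on one lemma. For a given rule, write $p_k(f,U)=P_f(\hat k=k\mid U)$. Call $k$ \emph{dominant} at $f$ if $p_k(f,U)>1/2$.

\begin{lemma}\label{foam}
Let $u_1,\dots,u_d$ be orthonormal and $f_x=f_0+\sum_jx_ju_j$. Let the $x_j$ be uniform on $[-b_j,b_j]$, independent of each other and of $U$. Suppose that the rule has instability at most $\rho$ at every such $f_x$. Let $G_j$ be the event that one model is dominant along the whole segment obtained by varying $x_j$. Then $G_j$ and this model do not depend on $x_j$, and
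\[
P(G_j^c)\le4\rho+8b_jg_j\qquad\text{for some }g_j\ge0\text{ with }\sum_jg_j^2\le4\rho^2 .
\]
\end{lemma}

\begin{proof}
Let $\bar p(x)=\max_kp_k(f_x,U)$. By the Fact, it is $(2\pi)^{-1/2}$-Lipschitz. The instability at $f_x$ is $E_U(1-\sum_kp_k^2)\ge E_U(1-\bar p)$, so $P(\bar p<3/4)\le4\rho$.

Put $\chi=\min(\bar p,3/4)$ and $g_j=E|\partial_j\chi|$. The gradient of $\chi$ vanishes almost everywhere on $\{\chi=3/4\}$. Hence
\[
\|g\|\le E\|\nabla\chi\|\le4\rho/\sqrt{2\pi}\le2\rho .
\]
The sets $\{p_k>1/2\}$ are open and disjoint. So if $G_j$ fails, then $\bar p\le1/2$ somewhere on the segment. If also $\bar p(x)\ge3/4$, the integral of $|\partial_j\chi|$ over the segment is at least $1/4$. This integral has mean $2b_jg_j$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We use the first $d+1$ coordinates and set the others to zero. Put $a=\sqrt{R/d}$ and $b=\sqrt d/(64\rho)\le a$. For $v\in\{-1,1\}^d$, let model $v$ be the line spanned by $(2R,av)$. Let $f_x=(2R,x)$ with $x$ uniform on $[-b,b]^d$. Then
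\[
B_v=\|x-av\|^2-\frac{\langle x-av,av\rangle^2}{4R^2+R}\in\big[\|x-av\|^2-1,\ \|x-av\|^2\big].
\]
Comparison with $v=\operatorname{sign}(x)$ shows that $R^*\le R+1$ and that, for every $v$,
\[
\TSE(v)-R^*\ge4a\sum_j|x_j|1\{v_jx_j<0\}-2 .
\]
By Lemma \ref{foam}, $\sum_jP(G_j^c)\le d/4+16b\rho\sqrt d=d/2$. On $G_j$, a model $v$ that does not depend on $x_j$ is selected with conditional probability above $1/2$. For this $v$, the mean of $|x_j|1\{v_jx_j<0\}$ over $x_j$ is $b/4$. The average of $\Risk-R^*$ over $x$ is therefore at least
\[
\frac{abd}4-2=\frac{d\sqrt R}{256\rho}-2\ge\frac{d\sqrt R}{512\rho},
\]
because $d\sqrt R/\rho\ge1024$. The last assertion follows from $\sqrt{R^*+\Delta}-\sqrt{R^*}\ge\Delta/(2\sqrt{3R})$, which holds for $0\le\Delta\le R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) We may assume that $b_n\le\log n$. Let $\ell(r)=h(r)+2\log(r+2)$ and $L_k=\ell(r_k)$. By (S),
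\[
\delta_n=\sup_{R\ge b_n}\ \max_{r\le R}\ (1+\ell(r))^2/R\to0 .
\]
Use Theorem \ref{t2}(ii) with $\epsilon=\rho=\delta_n^{1/5}$. The best model has rank at most $R^*$, so the risk is at most $(1+C\delta_n^{1/5})R^*$ whenever $R^*\ge b_n$.

For nested lists take $h=0$, and assume (P). Since $\delta_n\ge1/b_n$, we have $(\epsilon\rho)^{-2}\le\log n$ for large $n$. Let $t^2=1/(\epsilon\rho^2)$ and $\|y-Y\|\le t$. For $l>k^*$,
\[
Q_l(y)-Q_{k^*}(y)\ge\Big\{2(l-k^*)-\tfrac32\|(M_l-M_{k^*})e\|^2\Big\}-3t^2+c(k^*)(\epsilon\rho)^{-2},
\]
where $c(k^*)>0$. The term in braces is a random walk with positive drift, so its infimum over $l$ is bounded below in probability. Also $t^2=o((\epsilon\rho)^{-2})$. For $l<k^*$,
\[
Q_l(y)-Q_{k^*}(y)\ge\big(\sqrt{B_{k^*-1}}-t-\|M_{k^*}e\|\big)_+^2-O(\log n).
\]
With probability tending to one, all these differences are positive for all such $y$. On that event $\kappa(Y)=k^*$ and $D(Y)\ge t$. Since $\rho t\to\infty$, Theorem \ref{t1}(ii) gives consistency.

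(ii) Let $r=\lfloor n/2\rfloor$ and $d=\lfloor c_1\sqrt r\rfloor$. Take the list of Theorem \ref{t3} with $N=2^d$, $\rho=1/16$ and $R=(64d)^2$. Add to every model the same $r-1$ unused coordinate directions. This adds $r-1$ to $R^*$ and to the risk of every rule at each $f_x$. So for some $f$ we have $R^*\le R+r=O(r)$, while the excess risk is at least $2d^2\asymp r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(i)]
Write $z_j=\theta_j+e_j$ and $\Omega=\{\max_j|e_j|\le T_0/8\}$. Then $P(\Omega^c)\le2p\exp(-T_0^2/128)$. Primes refer to the second data set.

\emph{Stability.} The function $V_m$ is $(4/T_m)$-Lipschitz. Since $U_0$ is uniform, the Fact gives
\[
P(\hat T\ne\hat T')\le\sum_m\frac{E|V_m-V_m'|}{\eta T_m}\le\sum_m\frac{4\sqrt2}{\eta T_m^2}\le\frac{8}{\eta T_0^2}.
\]
Suppose that $\hat T=\hat T'=T_m$ and that $\Omega$ and $\Omega'$ hold. Then $\psi_j=\psi_j'$ outside the nonrandom set
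\[
J_m=\{j:7T_m/8\le|\theta_j|\le17T_m/8\},
\]
and $\sqrt{|J_m|}\le V_m\le2\eta T_m$. The Hellinger affinity of $\mu$ and $\mu'$ is $\prod_j\cos(\psi_j-\psi_j')$. Hence
\[
\TV(\mu,\mu')^2\le1-\prod_j\cos^2(\psi_j-\psi_j')\le\|\psi-\psi'\|^2
\le\frac{\pi^2}{4T_m^2}\sum_{j\in J_m}(e_j-e_j')^2 .
\]
Let $\omega_m$ be the positive part of $\{\frac12\sum_{j\in J_m}(e_j-e_j')^2\}^{1/2}-\sqrt{|J_m|}$. By the Fact, $E\omega_m\le1$. Whatever the value of $m$, we have shown that
\[
\TV(\mu,\mu')\le\frac\pi{\sqrt2}\Big(2\eta+\sum_i\frac{\omega_i}{T_i}\Big).
\]
Lemma \ref{race} now bounds the instability by
\[
2P(\Omega^c)+8/(\eta T_0^2)+9\eta+9/T_0,
\]
which is at most $\rho$ when $K$ is large.

\emph{Risk.} The loss is $\sum_{j\notin\hat S}\theta_j^2+\sum_{j\in\hat S}e_j^2$. Selected terms have $|z_j|>\hat T$, and omitted terms have $|z_j|<2\hat T$. Since $V_m\le\sqrt p$, always $\hat T\le T_0+2\sqrt p/\eta$. The loss is at most $8p\hat T^2+2\sum_je_j^2$, so its $L^2$ norm is at most $CK^2p^2/\rho^2$. By the Cauchy--Schwarz inequality, $\Omega^c$ contributes at most $1/p$ to the risk when $K$ is large. Also $P(\Omega^c)\le1/p$.

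On $\Omega$, the loss is at most $5\sum_j\min(a_j^2,\hat T^2)$. If $\hat T=T_0$, this is at most $C\Psi_\rho(\theta)$. Otherwise the level $\hat T/2$ was rejected in step (a), so
\[
s':=\#\{j:a_j\ge\hat T/16\}>\eta^2\hat T^2/4 .
\]
Thus $\hat T^2\le Cj/\rho^2$ for all $j\ge s'/2$, and these indices contribute at most $C\Psi_\rho(\theta)$. The other indices contribute at most $5s'\hat T^2/2$. This is also at most $C\Psi_\rho(\theta)$, since each index in $[s'/2,s']$ contributes at least $c\hat T^2$ to $\Psi_\rho(\theta)$.

Finally, suppose that all nonzero coordinates are at least $5T_0$ in absolute value. On $\Omega$ we then have $V_0=0$, so $\hat T=T_0$ and $\hat S$ is the support of $\theta$. This gives the last two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(ii)]
Let $\mathcal R$ be the supremum of the risk. We may assume that $\mathcal R\le p/6400$. Put $d=\lfloor p/2\rfloor$.

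\emph{Step 1.} We show that, if $b_1\ge\dots\ge b_d\ge0$ satisfy $b_j\le a_j$ and $64\rho b_1^2\le\|b\|$, then
\begin{equation}\label{A5}
\mathcal R\ge\|b\|^2/96 .
\end{equation}
Let $\tau$ be a uniform random permutation of $\{1,\dots,p\}$. Draw $f=\sum_{j\le d}x_j\phi_{\tau(j)}$ with $x$ as in Lemma \ref{foam}, omitting indices with $b_j=0$. Every such $f$ belongs to $\Theta(\theta)$. Apply the lemma given $\tau$, and average the $g_j$ over $\tau$. The averages still satisfy $\|g\|\le2\rho$.

By Chernoff's bound, $P(\chi_r^2\le r/100)\le1/4$ for $r\ge1$. So if $k$ is dominant at some point, the risk there given $U$ is at least
\[
E[\|M_ke\|^21\{\hat k=k\}\mid U]\ge r_k/400 .
\]
Let $f^{(j)}$ be $f$ with $x_j$ replaced by $0$, and let $k_j$ be the dominant model at $f^{(j)}$, if there is one. Then $E[r_{k_j};\ k_j\text{ exists}]\le400\mathcal R$.

At most $2r_k$ indices $i$ have $\|M_k\phi_i\|^2>1/2$. Given $U$, $x$ and the $\tau(i)$ with $i\le d$, $i\ne j$, the model $k_j$ is fixed, while $\tau(j)$ is uniform on at least $p/2$ indices. Hence the event $H_j=G_j\cap\{\|M_{k_j}\phi_{\tau(j)}\|^2\le1/2\}$ satisfies
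\[
P(H_j)\ge P(G_j)-1600\mathcal R/p\ge\tfrac12-8b_jg_j .
\]
The event $H_j$ does not depend on $x_j$. On $H_j$, the model $k_j$ is selected with conditional probability above $1/2$ for every $x_j$. Moreover, $\langle(I-M_{k_j})f,\phi_{\tau(j)}\rangle$ is affine in $x_j$ with slope at least $1/2$, so its mean square over $x_j$ is at least $b_j^2/12$. Since $\TSE(k)\ge\sum_j\langle(I-M_k)f,\phi_{\tau(j)}\rangle^2$,
\[
24\mathcal R\ge\sum_jb_j^2P(H_j)\ge\tfrac12\|b\|^2-16\rho b_1^2\|b\|\ge\tfrac14\|b\|^2 .
\]

\emph{Step 2.} Let $s$ be the number of $j\le d$ with $a_j^2\ge j/\rho^2$. These indices form an initial segment. Put $T=\sqrt{s+1}/\rho$ and $b_j=\min(a_j,T)/128$. If $s\ge1$, then $\|b\|\ge s/(128\rho)\ge64\rho b_1^2$. If $s=0$, then $64\rho b_1^2\le b_1$. So \eqref{A5} applies.

If $s=d$, it gives $\mathcal R\ge cp$ and we are done. Otherwise $a_j<T$ for all $j>s$. Since $p\le3d$,
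\begin{equation}\label{A6}
\sum_{j\le p}\min(a_j^2,j/\rho^2)\le\sum_{j\le p}\min(a_j,T)^2\le3\sum_{j\le d}\min(a_j,T)^2\le C\mathcal R .
\end{equation}

\emph{Step 3.} With $m=\lfloor\rho^2\log p\rfloor$,
\[
\Psi_\rho(\theta)\le2\sum_{j\le p}\min(a_j^2,j/\rho^2)+2\sum_{j\le m}\min(a_j^2,\log p).
\]
By \eqref{A6}, it remains to bound the last sum when $m\ge1$, in which case $\log p\ge256$. This is a standard argument that does not use stability.

Take $m$ disjoint blocks of $q=\lfloor p/m\rfloor\ge\sqrt p$ coordinates. Independently in each block $j$, place one coefficient $h_j=\min(a_j,\frac12\sqrt{\log p})$ at a uniform position. The Bayes risk in that block is $h_j^2(1-E_1W_1)$. Here $W_1$ is the posterior probability of the first position, and $E_1$ is the expectation when that position is correct. Under pure noise, $W_1^2\le W_1$ has mean at most $1/q$, and the likelihood ratio of the first position has second moment $e^{h_j^2}$. By the Cauchy--Schwarz inequality,
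\[
E_1W_1\le(e^{h_j^2}/q)^{1/2}\le p^{-1/8}\le1/2 .
\]
Hence $\mathcal R\ge\frac12\sum_{j\le m}h_j^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\tau$ be a uniform random permutation and $f_\tau=\sum_ia_i\phi_{\tau(i)}$. By symmetry, we may compute the risk and the instability under $f_\tau$. Write $p_S(\tau)=p_S(f_\tau,U)$. The probability of agreement is $A=E\sum_Sp_S(\tau)^2\ge\delta$. For $s<i<p$, let $\Delta_i=a_i-a_{i+1}$ and let $t_i$ be the transposition of $i$ and $i+1$. Put $G=\sum_i\Delta_i^2\le A/1600$.

Fix $\tau$ and $U$, and let $\Lambda_i$ be the likelihood ratio of $f_{\tau t_i}$ with respect to $f_\tau$. Under $f_\tau$,
\[
p_S(\tau t_i)-p_S(\tau)=\operatorname{Cov}(1\{\hat k=S\},\Lambda_i),\qquad
\operatorname{Var}\Lambda_i=e^{2\Delta_i^2}-1\le3\Delta_i^2 .
\]
The $\Lambda_i$ with even $i$ depend on disjoint pairs of coordinates, so they are independent. The same holds for odd $i$. Applying the Cauchy--Schwarz inequality to a suitably signed sum of the $\Lambda_i$ in each class gives
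\[
\sum_i|p_S(\tau t_i)-p_S(\tau)|\le\sqrt{6G\,p_S(\tau)} .
\]
The pair $(\tau,\tau t_i)$ is exchangeable. Therefore
\begin{align*}
\sum_iE\sum_S|p_S(\tau t_i)^2-p_S(\tau)^2|
&=2E\sum_Sp_S(\tau)\sum_i|p_S(\tau t_i)-p_S(\tau)|\\
&\le2\sqrt{6G}\,E\sum_Sp_S(\tau)^{3/2}\le2\sqrt{6GA}.
\end{align*}
For $s<i<j\le p$, the transposition $t_{ij}$ of $i$ and $j$ equals $t_i\cdots t_{j-1}\cdots t_i$. Each factor occurs at most twice, and $\tau$ times any partial product is again uniform. Define $h_i=E\sum_Sp_S(\tau)^21\{\tau(i)\in S\}$. Replacing $\tau$ by $\tau t_{ij}$ in $h_j$ and using the triangle inequality, we get
\[
|h_i-h_j|\le E\sum_S|p_S(\tau t_{ij})^2-p_S(\tau)^2|\le4\sqrt{6GA}\le A/4 .
\]

Suppose that $h_i<A/4$ for some $i>s$. Then $P\{\tau(j)\notin\hat k\}\ge A-h_j\ge A/2$ for every $j>s$, and the risk is at least $(A/2)\sum_{j>s}a_j^2$.

Otherwise $P\{\tau(j)\in\hat k\}\ge h_j\ge A/4$ for every $j>s$. The standard normal variable $\langle e,\phi_{\tau(j)}\rangle$ is at most $A/8$ in absolute value with probability at most $A/8$. So each such $j$ contributes at least $(A/8)^3$ to the risk. The stated bound holds in both cases.
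\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The sets $C_k=\{y:\kappa(y)=k,\ D(y)\ge z\}$ have pairwise disjoint open $z$-neighborhoods. Order them by their probabilities $q_1\ge q_2\ge\cdots$, and let $k_0$ correspond to $q_1$. The union of the odd-numbered sets is at least as probable as the union of the even-numbered ones. By the Fact, the two unions cannot both have probability above $\Phi(-z)$, since their disjoint neighborhoods would then both have probability above $1/2$. Hence $q_2+q_4+\cdots\le\Phi(-z)$, and $\sum_{i\ge2}q_i\le2\Phi(-z)$.
\end{proof}

\end{document}
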